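\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.0in,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}

\title{\vspace{-2em}Power variations of discretely sampled semilinear SPDEs:\\ a short proof by the method of images}
\author{Claude}
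\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

{\footnotesize
\begin{tabular}{l@{\ }p{350pt}}
\hline\\[-.2em]
\textsc{Abstract}: &
Cialenco, Kim and Pasemann found the asymptotics of the $\Delta$-power variations of a semilinear SPDE on an interval, sampled in space at a single time. We give a short, self-contained proof of their theorem. A finite difference of the stationary linear solution is the white noise integral of an explicit kernel, folded onto the interval. Unfolding the kernel costs a negligible error and leaves a stationary Gaussian sequence. The argument needs neither fractional Brownian motion nor equivalence of Gaussian measures. It also gives the central limit theorem for every order of spatial regularity, where the original theorem gave it for half-integer orders.\\[0.5em]
\textsc{Keywords}: & statistical inference for SPDEs; $\Delta$-power variations; method of images; central limit theorem; semilinear SPDEs\\
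\textsc{MSC2010}: & Primary 60F05; Secondary 60H15, 62M05, 62F12.\\[1em]
\hline
\end{tabular}}

\section{Introduction}

This note concerns the estimation of the drift $\theta>0$ or the volatility $\sigma>0$ in the equation
\begin{equation}\label{eq:spde}
\mathrm{d}X_t=\big(-\theta(-\Delta)^{\alpha/2}X_t+F(X_t)\big)\dif t+\sigma(-\Delta)^{-\gamma}\dif W_t,\qquad X_0\in L^2(\cD),
\end{equation}
on $\cD=(0,1)$ with Dirichlet boundary conditions. Here $\alpha>0$ and $\gamma\geq0$ are known, $W$ is a cylindrical Wiener process, and the data are the values of $X_t$, for one $t>0$, on a grid of $N+1$ points. Power variations are the usual tool for discretely sampled SPDEs; see \cite{BT,Chong,CH,HT,KT}, and \cite{COT} for a recent nonlinear example. The spatial regularity $s^*=2\gamma+\alpha/2-1/2$ of the solution can be arbitrarily high, so increments have to be replaced by differences of a higher order $M$. Cialenco, Kim and Pasemann \cite{CKP} introduced the resulting $\Delta$-power variations. Their main result \cite[Theorem~5.6]{CKP} identifies the limit, up to an error $o_\bP(N^{-1/2+\epsilon})$, and gives a central limit theorem if $s^*$ is a half-integer. The central limit theorem for other $s^*$ is left open there.

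The proof in \cite{CKP} passes through fractional Brownian motion (fBm). It computes the covariance of iterated integrals of an fBm and derives a limit theorem for their differences. It then differentiates the linear solution $\lfloor s^*\rfloor$ times, and compares the resulting sine or cosine series with an fBm by means of Picard's theorems on equivalence of laws \cite{Picard}. An induction lifts this equivalence back to the solution. The regularity theory needed for the nonlinear term is imported, chiefly from \cite{ACP}. We know of no other proof that covers this range of parameters.

We replace the whole passage through fBm by one identity. The normalized difference of step $h$ of the stationary linear solution equals $w(f^\sharp)$, up to a constant factor. Here $w$ is a white noise on the line, $f$ is a translate and dilate of one fixed kernel, and $f^\sharp$ is $f$ folded onto $\cD$ by odd reflections. Without the folding, the variables $w(f)$ form a stationary sequence along the grid. The tail of the kernel gives $\norm{f^\sharp-f}_{L^2}\lesssim h^{M-s^*}$, which is $o(N^{-1/2})$ exactly under the condition on $M$ imposed in \cite{CKP}. Since the comparison takes place on one probability space, it carries over the central limit theorem for every $s^*>0$. We also prove the required regularity directly. The outside results used are the Breuer--Major theorem for stationary sequences (as in \cite{CKP}), Kolmogorov's continuity criterion, and textbook facts on H\"older--Zygmund norms.

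The ingredients have a long history. The method of images is classical for the stochastic heat equation \cite{Walsh}, as is the comparison of solutions on an interval and on the line driven by the same noise \cite{DS}. Folded covariances of Whittle--Mat\'ern fields are studied in \cite{KSSUW}. Our kernel is a higher order version of the moving average kernels of fBm \cite{MVN}. Limit theorems for filtered Gaussian processes go back to \cite{IL,Coeurjolly}, and their treatment through the spectral density is developed in \cite{BBL}. The stationary linear solution is used in \cite{BT,HT}. The perturbation step is that of \cite{CH,CKP}, and the bootstrap for the nonlinear part follows the idea of \cite{ACP}. Our contribution is the coupling of Proposition~\ref{prop:fold} and the proof built on it.

Section~\ref{sec:pert} contains the perturbation step, Section~\ref{sec:sine} treats the Gaussian part, and Section~\ref{sec:spde} proves the theorem. Two conventions that \cite{CKP} leaves implicit, on the norms and on well-posedness, are made explicit in Remark~\ref{rem:conv}. The Appendix recalls the Breuer--Major theorem and covers the other possible choice of norms.

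\section{Preliminaries}\label{sec:prelim}

We write $\Delta_hf(x):=f(x+h)-f(x)$ and $\widehat f(\xi):=\int_\R e^{-i\xi y}f(y)\dif y$. The symbol $\lesssim$ hides a constant that depends only on fixed parameters. We put $\tau_q:=\bE|\zeta|^q$ for $\zeta\sim\cN(0,1)$, and we use freely that $\bE|Y|^q=\tau_q(\bE Y^2)^{q/2}$ for centered Gaussian $Y$. A \emph{white noise} is a linear isometry $w$ from $L^2(\R)$ into a space of centered Gaussian variables.

The functions $\Phi_k(x):=\sqrt2\sin(k\pi x)$, $k\geq1$, form an orthonormal basis of $L^2(\cD)$, and $-\Delta\Phi_k=(k\pi)^2\Phi_k$. A sine series $u=\sum_ku_k\Phi_k$ with polynomially bounded coefficients is regarded as an odd $2$-periodic distribution on $\R$. Fix a smooth even $\psi$, supported in $\{1/2\leq|\xi|\leq2\}$, with $\sum_{j\geq0}\psi(2^{-j}\xi)=1$ for $|\xi|\geq1$. Set
\[
P_ju:=\sum_{k\geq1}\psi(2^{-j}k\pi)u_k\Phi_k,\qquad \norm{u}_s:=\sup_{j\geq0}2^{js}\norm{P_ju}_\infty,\qquad s\in\R.
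\]
This is the norm of the H\"older--Zygmund space $\cC^s(\R)=B^s_{\infty,\infty}(\R)$, restricted to sine series. We denote by $\cC^s$ the space of sine series for which it is finite. We need two standard inequalities (see \cite{Triebel} and \cite[Chapter~2]{BCD}):
\begin{align}
\norm{\Delta_h^Mu}_\infty&\lesssim h^s\norm{u}_s,&&0<s<M,\label{eq:diff}\\
\norm{P_ju}_\infty&\lesssim2^{j/p}\norm{P_ju}_{L^p(\cD)},&&1\leq p<\infty.\label{eq:bern}
\end{align}
The second is Bernstein's inequality for trigonometric polynomials. It shows that $L^2(\cD)\subset\cC^{-1/2}$.

\section{Small perturbations of higher order power variations}\label{sec:pert}

Throughout, $0<a<b<1$, $q\geq1$ and $M\in\N$ are fixed, $h:=(b-a)/N$ and $x_j:=a+jh$. For $y=(y_j)_{j=0}^{N-M}$, consider the norm $|y|_N:=\big(\frac1N\sum_j|y_j|^q\big)^{1/q}$. The $\Delta$-power variation of \cite{CKP} is
\[
V_{q,M,s,N}(u):=\big|\big(h^{-s}\Delta_h^Mu(x_j)\big)_j\big|_N^q .
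\]
The next lemma is the argument of \cite[Proposition~2.1]{CH} and \cite[Theorem~3.2]{CKP}, stated for vectors.

\begin{lemma}\label{lem:pert}
Let $y^N,z^N$ be random vectors with $|y^N-z^N|_N=o_\bP(N^{-1/2})$, and let $v\in\R$. If $\sqrt N\big(|y^N|_N^q-v\big)$ converges in distribution, then $\sqrt N\big(|z^N|_N^q-v\big)$ has the same limit.
\end{lemma}

\begin{proof}
The sequence $|y^N|_N$ is bounded in probability, and hence so is $|z^N|_N$. By the mean value theorem and the triangle inequality,
\[
\big||z^N|_N^q-|y^N|_N^q\big|\leq q\max\big(|y^N|_N,|z^N|_N\big)^{q-1}|y^N-z^N|_N=o_\bP(N^{-1/2}).\qedhere
\]
\end{proof}

\section{The case of a random sine series}\label{sec:sine}

Let $0<s<M$, and let $(\zeta_k)_{k\geq1}$ be independent standard Gaussian variables. In this section we study
\begin{equation}\label{eq:G}
G(x):=\sum_{k\geq1}(k\pi)^{-s-1/2}\zeta_k\Phi_k(x),
\end{equation}
where the series converges in $L^2(\Omega)$ for each $x$. Define a real function $\varphi\in L^2(\R)$ and its rescalings by
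\[
\widehat\varphi(\xi):=(e^{i\xi}-1)^M|\xi|^{-s-1/2},\qquad \varphi_{h,x}(y):=h^{-1/2}\varphi\big((x-y)/h\big).
\]
Let $w$ be a white noise. By Plancherel's theorem, $(w(\varphi_{h,x_j}))_{j\in\Z}$ is a stationary Gaussian sequence whose covariance at lag $\ell$ is
\begin{equation}\label{eq:cov}
\kappa_{M,s}\,\rho_{M,s}(\ell):=\frac1{2\pi}\int_\R e^{i\ell\xi}\,|e^{i\xi}-1|^{2M}|\xi|^{-2s-1}\dif\xi,\qquad\text{with }\rho_{M,s}(0)=1.
\end{equation}
In particular, its law does not depend on $h$. Expand $|x|^q-\tau_q=\sum_ka_kH_k(x)$ in Hermite polynomials. The function is even and centered, so only even $k\geq2$ occur, and $a_2=q\tau_q/2\neq0$. Put
\[
\sigma_{q,M,s}^2:=\sum_{k\geq2}k!\,a_k^2\sum_{\ell\in\Z}\rho_{M,s}(\ell)^k>0 .
\]

\begin{lemma}\label{lem:stat}
If $M>s+1/4$, then $\sigma_{q,M,s}<\infty$, and a centered Gaussian sequence $Y$ with covariance \eqref{eq:cov} satisfies
\[
\sqrt N\big(|Y|_N^q-\tau_q\kappa_{M,s}^{q/2}\big)\xrightarrow{d}\cN\big(0,\kappa_{M,s}^q\sigma_{q,M,s}^2\big).
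\]
\end{lemma}

\begin{proof}
The numbers \eqref{eq:cov} are the Fourier coefficients of
\[
\sum_{n\in\Z}|\widehat\varphi(\xi+2\pi n)|^2\lesssim1+|\xi|^{2M-2s-1},\qquad|\xi|\leq\pi.
\]
This function is square integrable, so $\sum_\ell\rho_{M,s}(\ell)^2<\infty$. Apply Theorem~\ref{thm:BM} with $d=2$ to $\kappa_{M,s}^{-1/2}Y$. Having $N-M+1$ summands instead of $N$ does not affect the limit.
\end{proof}

\begin{lemma}\label{lem:tail}
We have $|\varphi(y)|\lesssim|y|^{s-M-1/2}$ for $|y|\geq2M$.
\end{lemma}

\begin{proof}
Write
\[
\widehat\varphi(\xi)=\Big(\frac{e^{i\xi}-1}{i\xi}\Big)^M\cdot(i\xi)^M|\xi|^{-s-1/2}.
\]
The first factor is the Fourier transform of a probability density $\Lambda$ on $[-M,0]$, namely the $M$-fold convolution of $\mathbf 1_{[-1,0]}$. The second is locally integrable and homogeneous of degree $M-s-1/2$. It is therefore the Fourier transform of a tempered distribution $K$ that is homogeneous of degree $s-M-1/2$. By Euler's equation $yK'=(s-M-1/2)K$, on each open half-line $K$ is a constant multiple of $|y|^{s-M-1/2}$. The claim follows from $\varphi=\Lambda*K$.
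\end{proof}

We can now couple the differences of $G$ with the stationary sequence.

\begin{proposition}\label{prop:fold}
Let $M>s+1/2$, and construct $G$ from $\zeta_k:=w(\Phi_k\mathbf 1_\cD)$. Then, for all small $h$,
\[
\sup_{x\in[a,b]}\big\|h^{-s}\Delta_h^MG(x)-w(\varphi_{h,x})\big\|_{L^2(\Omega)}\lesssim h^{M-s}.
\]
\end{proposition}

\begin{proof}
Let $x\in[a,b]$ and $f:=\varphi_{h,x}$, which is integrable by Lemma~\ref{lem:tail}. Fold $f$ onto $\cD$ by setting
\[
f^\sharp(y):=\mathbf 1_\cD(y)\sum_{n\in\Z}\big(f(2n+y)-f(2n-y)\big).
\]
Put $c:=\min(a,1-b)$. If $y\in(n,n+1)$ and $n\neq0$, then $|x-y|\geq c|n|$. For $h\leq c/(2M)$, Lemma~\ref{lem:tail} thus gives
\begin{equation}\label{eq:unfold}
\norm{f^\sharp-f}_{L^2(\R)}\leq2\sum_{n\neq0}\norm{f}_{L^2(n,n+1)}\lesssim\sum_{n\neq0}h^{-1/2}\big(|n|/h\big)^{s-M-1/2}\lesssim h^{M-s}.
\end{equation}

On the other hand, for $\xi\neq0$,
\[
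\int_\R f(y)e^{i\xi y}\dif y=h^{1/2}\widehat\varphi(h\xi)e^{i\xi x}=h^{-s}|\xi|^{-s-1/2}(e^{ih\xi}-1)^Me^{i\xi x}.
\]
Take imaginary parts at $\xi=k\pi$. As $\Phi_k$ is odd and $2$-periodic, we obtain
\[
\int_\cD f^\sharp\Phi_k=\int_\R f\Phi_k=h^{-s}(k\pi)^{-s-1/2}\Delta_h^M\Phi_k(x).
\]
Multiplying by $\zeta_k$ and summing over $k$ yields $w(f^\sharp)=h^{-s}\Delta_h^MG(x)$. Since $w$ is an isometry, \eqref{eq:unfold} completes the proof.
\end{proof}

\begin{theorem}\label{thm:G}
If $M>s+1/2$, then
\[
\sqrt N\big(V_{q,M,s,N}(G)-\tau_q\kappa_{M,s}^{q/2}\big)\xrightarrow{d}\cN\big(0,\kappa_{M,s}^q\sigma_{q,M,s}^2\big).
\]
\end{theorem}

\begin{proof}
The claim depends only on the law of $G$, so we may use the coupling above. Let $y^N_j:=w(\varphi_{h,x_j})$ and $z^N_j:=h^{-s}\Delta_h^MG(x_j)$. Their differences are centered Gaussian, so $\bE|y^N-z^N|_N^q\lesssim h^{q(M-s)}=o(N^{-q/2})$. Apply Lemmas~\ref{lem:stat} and~\ref{lem:pert}.
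\end{proof}

\begin{remark}\label{rem:const}
Our constants agree with those of \cite{CKP}. Let $s=m+H$ with $m\in\N_0$ and $0<H<1$, let $B^H$ be a standard fBm, and let $Ju(x):=\int_0^xu$. The constant $\nu_H$ of \cite{CKP} is
\[
\nu_H=\frac2\pi\int_0^\infty\frac{1-\cos\xi}{\xi^{2H+1}}\dif\xi=-\frac2\pi\Gamma(-2H)\cos(\pi H),\qquad\nu_{1/2}=1.
\]
By scaling, $|x|^{2H}=(2\pi\nu_H)^{-1}\int_\R|e^{ix\xi}-1|^2|\xi|^{-2H-1}\dif\xi$. By polarization, $\Delta_hB^H$ has spectral density $(2\pi\nu_H)^{-1}|e^{ih\xi}-1|^2|\xi|^{-2H-1}$. Now $\Delta_h^MJ^m=I_h^m\Delta_h^{M-m}$, where $I_hu(x):=\int_x^{x+h}u$. The filters $\Delta_h$ and $I_h$ multiply a spectral density by $|e^{ih\xi}-1|^2$ and $|e^{ih\xi}-1|^2\xi^{-2}$, respectively. Hence the covariance of $(h^{-s}\Delta_h^MJ^mB^H(x_j))_j$ is \eqref{eq:cov} divided by $\nu_H$. Its variance is called $\mu_{M,s}$ in \cite{CKP}, so
\[
\kappa_{M,s}=\nu_H\,\mu_{M,s}.
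\]
The correlation $\rho_{M,s}$, and with it the Breuer--Major variance $\sigma^2_{q,M,s}$, is the same in both papers. In particular, Lemma~\ref{lem:stat} also proves the central limit theorem for $J^mB^H$ in \cite[Theorem~4.4]{CKP}, whose range is $M>s+1/4$.
\end{remark}

\section{Semilinear SPDEs on a bounded domain}\label{sec:spde}

We return to \eqref{eq:spde}. Fix $t>0$, assume $s^*=2\gamma+\alpha/2-1/2>0$, and put
\[
A:=\theta(-\Delta)^{\alpha/2},\qquad S_r:=e^{-rA},\qquad\overline X_r:=\sigma\int_0^rS_{r-r'}(-\Delta)^{-\gamma}\dif W_{r'}.
\]
Let $X$ be a mild solution. That is, $X$ takes values in $L^2(\cD)$ and, almost surely, $\int_0^t\norm{F(X_r)}_{-L}\dif r<\infty$ for some $L$, and
\[
X_r=S_rX_0+\int_0^rS_{r-r'}F(X_{r'})\dif r'+\overline X_r,\qquad0\leq r\leq t,
\]
coefficient by coefficient. We call a process \emph{locally bounded} in a normed space if, almost surely, it is bounded there on $[r_0,t]$ for every $r_0\in(0,t)$.

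\medskip
\noindent\textbf{Assumption (A).} There are $\eta>1/2$, $\epsilon>0$, $s_0<s^*$ and a continuous $g:[0,\infty)\to[0,\infty)$ such that $X$ is locally bounded in $\cC^{s_0}$ and
\begin{equation}\label{eq:F}
\norm{F(u)}_{s+\eta-\alpha+\epsilon}\leq g(\norm{u}_s)\qquad\text{for all }s_0\leq s<s^*,\ u\in\cC^s.
\end{equation}

\begin{remark}\label{rem:conv}
Inequality \eqref{eq:F} is the hypothesis of \cite[Theorem~5.6]{CKP}. Two points are implicit there.

(i) Well-posedness is assumed in \cite{CKP} without naming a solution space. We understand it in $\cC^{s_0}$, and only at positive times. Since \eqref{eq:F} says nothing about $F$ outside $\cC^{s_0}$, the bootstrap invoked in \cite{CKP} needs this starting point too.

(ii) The norms are defined in \cite{CKP} on $\R$ and then applied to functions on $\cD$. The regularity argument there uses the spaces of \cite{ACP}, which are domains of powers of the Dirichlet Laplacian. This corresponds to the odd periodic extension adopted here. Norms that ignore the boundary conditions are treated in Proposition~\ref{prop:local}, which covers all nonlinearities listed in \cite[Example~5.3]{CKP}.
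\end{remark}

We split off the \emph{stationary} solution of the linear equation. Enlarging the probability space if necessary, take $G$ as in \eqref{eq:G} with $s=s^*$, independent of $W$, and set
\[
Z_r:=\frac{\sigma}{\sqrt{2\theta}}S_rG+\overline X_r,\qquad R_r:=X_r-Z_r.
\]
The sine coefficients of $Z$ are independent stationary Ornstein--Uhlenbeck processes. The $k$-th one has variance $\frac{\sigma^2}{2\theta}(k\pi)^{-2s^*-1}$ and correlation $e^{-\theta(k\pi)^\alpha|r-r'|}$. In particular,
\begin{equation}\label{eq:law}
Z_t\overset{d}{=}\frac{\sigma}{\sqrt{2\theta}}\,G .
\end{equation}
The two estimates in the next lemma are standard, and we include their proofs.

\begin{lemma}\label{lem:reg}
\begin{enumerate}[(i)]
\item Almost surely, $Z\in C([0,t];\cC^s)$ for every $s<s^*$.
\item For $s\in\R$ and $\beta\geq0$, we have $\norm{S_ru}_{s+\beta}\lesssim r^{-\beta/\alpha}\norm{u}_s$ for all $r>0$.
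\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\delta\in(0,1/2]$ small and then $p$ large, so that $s+\alpha\delta+1/p<s^*$ and $\delta p>1$. The block $P_j$ involves $O(2^j)$ modes, all with $k$ of order $2^j$. Since $1-e^{-y}\leq y^{2\delta}$ for $y\geq0$,
\[
\sup_x\bE\,|P_j(Z_r-Z_{r'})(x)|^2\lesssim2^{-2j(s^*-\alpha\delta)}|r-r'|^{2\delta}.
\]
By \eqref{eq:bern} and Gaussianity,
\[
\bE\norm{Z_r-Z_{r'}}_s^p\lesssim\sum_{j\geq0}2^{j(sp+1)}\,\bE\norm{P_j(Z_r-Z_{r'})}_{L^p(\cD)}^p\lesssim|r-r'|^{\delta p}.
\]
In the same way $\bE\norm{Z_0}_s^p<\infty$. Kolmogorov's criterion gives the claim.

(ii) Let $\widetilde\psi\in C_c^\infty(\R\setminus\{0\})$ equal $1$ on the support of $\psi$. Then $P_jS_ru$ is the convolution of $P_ju$ with $2^jk(2^j\,\cdot)$, where $\widehat k(\xi)=\widetilde\psi(\xi)\exp(-\theta r2^{j\alpha}|\xi|^\alpha)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, for some $c>0$,
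\[
\norm{k}_{L^1}\lesssim\norm{\widehat k}_{L^2}+\norm{\widehat k{}'}_{L^2}\lesssim\exp(-cr2^{j\alpha})\lesssim r^{-\beta/\alpha}2^{-j\beta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:boot}
Under \textup{(A)}, the process $R$ is locally bounded in $\cC^{s+\eta}$ for every $s<s^*$.
\end{proposition}

\begin{proof}
Decreasing $\epsilon$ preserves \eqref{eq:F}, so assume $\epsilon\leq\alpha$. Suppose that $X$ is locally bounded in $\cC^s$ for some $s\in[s_0,s^*)$. For $0<r_0<r\leq t$,
\begin{equation}\label{eq:duh}
R_r=S_{r-r_0}R_{r_0}+\int_{r_0}^rS_{r-r'}F(X_{r'})\dif r'.
\end{equation}
We apply Lemma~\ref{lem:reg}(ii) to both terms. As $R_{r_0}\in L^2(\cD)\subset\cC^{-1/2}$, the first term is bounded in $\cC^{s+\eta}$ for $r\geq2r_0$. With $\beta=\alpha-\epsilon$, the $\cC^{s+\eta}$-norm of the second is at most a constant times
\[
\int_{r_0}^r(r-r')^{-1+\epsilon/\alpha}g(\norm{X_{r'}}_s)\dif r',
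\]
which is bounded in $r$. Thus $R$ is locally bounded in $\cC^{s+\eta}$. By Lemma~\ref{lem:reg}(i), $X=Z+R$ is then locally bounded in $\cC^{s'}$ whenever $s'\leq s+\eta$ and $s'<s^*$. Starting from $s_0$, we reach any $s<s^*$ in finitely many steps.
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
Assume \textup{(A)}, and let $q\geq1$, $M>s^*+1/2$ and $0<a<b<1$. Then, as $N\to\infty$,
\[
\sqrt N\left(V_{q,M,s^*,N}(X_t)-\tau_q\Big(\frac{\sigma^2\kappa_{M,s^*}}{2\theta}\Big)^{q/2}\right)\xrightarrow{d}\cN\left(0,\Big(\frac{\sigma^2\kappa_{M,s^*}}{2\theta}\Big)^q\sigma_{q,M,s^*}^2\right).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:law} and Theorem~\ref{thm:G}, the claim holds with $Z_t$ in place of $X_t$. Choose $\delta$ with $1/2<\delta<\min(\eta,M-s^*)$. Proposition~\ref{prop:boot} gives $R_t\in\cC^{s^*+\delta}$ almost surely. By \eqref{eq:diff},
\[
h^{-s^*}\norm{\Delta_h^MX_t-\Delta_h^MZ_t}_\infty\lesssim h^\delta\norm{R_t}_{s^*+\delta}=o_\bP(N^{-1/2}).
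\]
Lemma~\ref{lem:pert} concludes the proof.
\end{proof}

Theorem~\ref{thm:main} contains both assertions of \cite[Theorem~5.6]{CKP}. Indeed, for $s^*=m+H$ the condition $M>s^*+1/2$ says that either $M=m+1$ and $H<1/2$, or $M\geq m+2$. The constants agree by Remark~\ref{rem:const}, and the central limit theorem implies the error bound $o_\bP(N^{-1/2+\epsilon})$ for every $\epsilon>0$. The estimators of \cite[Theorem~5.7]{CKP} are now asymptotically normal for all $s^*>0$.

\begin{theorem}\label{thm:est}
Under the assumptions of Theorem~\ref{thm:main}, write $V_N:=V_{q,M,s^*,N}(X_t)$.
\begin{enumerate}[(i)]
\item For known $\theta$, the estimator $\widehat{\sigma^q}_N:=\tau_q^{-1}(2\theta/\kappa_{M,s^*})^{q/2}V_N$ satisfies
\[
\sqrt N\big(\widehat{\sigma^q}_N-\sigma^q\big)\xrightarrow{d}\cN\big(0,\sigma^{2q}\tau_q^{-2}\sigma_{q,M,s^*}^2\big).
\]
\item For known $\sigma$, the estimator $\widehat\theta_N:=\frac12\sigma^2\kappa_{M,s^*}(\tau_q/V_N)^{2/q}$ satisfies
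\[
\sqrt N\big(\widehat\theta_N-\theta\big)\xrightarrow{d}\cN\big(0,4\theta^2q^{-2}\tau_q^{-2}\sigma_{q,M,s^*}^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the delta method to Theorem~\ref{thm:main}.
\end{proof}

We end with two remarks.
\begin{enumerate}
\item The restrictions $s^*\notin\N$, $\gamma>1/4$ and $q\in\N$ of \cite{CKP} were not used. For integer $s^*$ there is no associated fBm, but \eqref{eq:cov} still defines the constants.
\item The second closing remark of \cite[Section~5]{CKP} points out that a comparison stronger than equivalence of laws is missing for $H\neq1/2$. Proposition~\ref{prop:fold} supplies it at the level of finite differences, which is all that the statistic depends on.
\end{enumerate}

\appendix
\section{Appendix}

We use the following form of the Breuer--Major theorem \cite{BM}; see \cite[Theorem~7.2.4]{NP}.

\begin{theorem}\label{thm:BM}
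Let $(Y_j)_{j\in\Z}$ be a centered stationary Gaussian sequence with unit variance and correlation $\rho$. Let $f=\sum_{k\geq d}a_kH_k$, with $d\geq1$, be square integrable for the standard Gaussian measure. If $\sum_\ell|\rho(\ell)|^d<\infty$, then $\Sigma:=\sum_{k\geq d}k!\,a_k^2\sum_\ell\rho(\ell)^k$ is finite and $N^{-1/2}\sum_{j=1}^Nf(Y_j)\xrightarrow{d}\cN(0,\Sigma)$.
\end{theorem}

The rest of the Appendix is not used above. It concerns the other reading of the norms in (A). For an open interval $I\subset\cD$, let $\cC^s(I)$ be the space of restrictions to $I$ of elements of $\cC^s(\R)$, with the quotient norm $\norm{\cdot}_{s,I}$. Let (A$'$) denote Assumption (A) with $\cC^s(\cD)$ in place of $\cC^s$ throughout. Call $F$ \emph{local} if $F(u)=F(v)$ on every open interval on which $u=v$. Reaction terms, advection terms and their sums are local.

\begin{proposition}\label{prop:local}
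Theorems~\ref{thm:main} and~\ref{thm:est} hold under \textup{(A$'$)}, provided that $F$ is local or that $X$ is locally bounded in $\cC^s(\cD)$ for every $s<s^*$.
\end{proposition}

\begin{proof}
Given intervals $I\Subset I'\Subset\cD$, take a smooth, even, $2$-periodic $\chi$ that equals $1$ near $\overline I$ and whose support meets $[0,1]$ only inside $I'$. Then $\norm{\chi u}_s\lesssim\norm{u}_{s,I'}$.

The operator $S_r$ is convolution on $\R/2\Z$ with $p_r(x)=\frac12\sum_{k\in\Z}e^{-\theta r|k\pi|^\alpha}e^{ik\pi x}$. The $n$-th differences of these coefficients are $O((1+|k|)^{-n})$ uniformly in $r>0$. So $(1-e^{i\pi x})^np_r$ is bounded in $C^{n-2}$ for each $n\geq2$, and every derivative of $p_r$ is bounded away from $2\Z$, uniformly in $r$. Apply this to $(1-\chi)u$, and Lemma~\ref{lem:reg}(ii) to $\chi u$, to get
\[
\norm{S_ru}_{s+\beta,I}\lesssim r^{-\beta/\alpha}\norm{u}_{s,I'}+\norm{u}_{-L}.
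\]
Inserted in \eqref{eq:duh}, this shows that if $F(X)$ is locally bounded in $\cC^{s+\eta-\alpha+\epsilon}(I)$ for all $I\Subset\cD$, then $R$ is locally bounded in $\cC^{s+\eta}(I)$ for all $I\Subset\cD$.

Under the second alternative, (A$'$) gives the premise for every $s\in[s_0,s^*)$. If $F$ is local, then $F(X)=F(\chi X)$ on $I$. The premise then holds as soon as $X$ is locally bounded in $\cC^s(I')$ for all $I'\Subset\cD$, and we iterate as in Proposition~\ref{prop:boot}. In both cases $\chi R_t\in\cC^{s+\eta}$ for all $s<s^*$. With $I\supset[a,b]$, the proof of Theorem~\ref{thm:main} applies.
\end{proof}

The second alternative is the regularity of $X$ asserted in \cite[Propositions~5.1 and~5.2]{CKP}. Some proviso of this kind is necessary, because a nonlocal $F$ can turn a boundary singularity into an interior one.

\begin{example}
Take $\alpha=\theta=1$, $s^*=9/2$, $X_0=0$ and $[a,b]=[1/4,3/4]$. Let $v$ be odd, $2$-periodic, smooth off $1/2+\Z$, and equal to $|x-1/2|^{5/2}$ near $1/2$, so that $Av\in\cC^{3/2}$. Put $F(u):=1$ if $u\in\cC^{3/2}(\cD)$, and $F(u):=1+Av$ otherwise. Then \eqref{eq:F} holds in the norms of $\cC^s(\cD)$, with $\eta=3/4$, $\epsilon=1/4$, $s_0=0$ and constant $g$.

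At each time $r>0$, any mild solution differs from $A^{-1}1$ by an element of $\cC^{3/2}$. The function $A^{-1}1$ has the unbounded derivative $\frac2\pi\log\cot(\pi x/2)$ on $\cD$, so $X_r\notin\cC^{3/2}(\cD)$. Hence the solution is unique and equals $X_r=\overline X_r+(1-S_r)(A^{-1}1+v)$, and (A$'$) holds. On $[a,b]$, the function $X_t-Z_t-v$ is smooth. For even $N$ the point $1/2$ lies on the grid, and $\Delta_h^Mv(1/2)=ch^{5/2}$ with $c\neq0$ for small $h$. Therefore $V_{q,M,s^*,N}(v)\geq|c|^qN^{-1}h^{-2q}\to\infty$. For $M>s^*+1/2$, Theorem~\ref{thm:G} and the triangle inequality give $V_{q,M,s^*,N}(X_t)\to\infty$ in probability along even $N$.
\end{example}

\end{document}
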